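\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Sp{{\mathbb S}^{d-1}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cK{{\mathcal K}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\fm{{\mathfrak m}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\oS{\overline{\Sigma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
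\DeclareMathOperator{\dist}{dist}

\title[Killed random walks in a Lipschitz cone]{Green function and Martin boundary of killed random walks in a Lipschitz cone of $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain the asymptotics of the Green function of a non-centered random walk in $\Z^d$ killed outside a Lipschitz cone, uniformly up to the boundary. The formula known for interior directions holds as soon as the distance to the boundary tends to infinity. Under a local accessibility condition, it holds in the whole cone after correction by an explicit boundary factor. The Martin boundary is then the closed set of directions of the cone, and all its points are minimal. This covers every closed convex cone in which the walk is irreducible. The proof combines barriers built from an elliptic operator on the sphere with a weak Harnack inequality.
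\end{abstract}

\maketitle

\section{Introduction}

The positive harmonic functions of a transient Markov chain are described by its {\em Martin compactification}; see Dynkin~\cite{Dynkin} and Woess~\cite{Woess}. To identify it, one has to control ratios of Green functions along {\em every} sequence of states going to infinity. For a random walk killed outside a cone, the difficult sequences are those which stay close to the boundary of the cone.

For a homogeneous random walk in $\Z^d$ with non-zero drift and exponential moments, the problem was solved by Ney and Spitzer~\cite{NS}. They found the asymptotics of the Green function uniformly in the direction, and deduced that the Martin boundary is the unit sphere.

For killed random walks with drift, the known results depend on the shape of the cone. The Martin boundary was found for a half-space by Ignatiouk-Robert~\cite{I08}, and for the quadrant by Ignatiouk-Robert and Loree~\cite{IL}. In the quadrant, Green function asymptotics are known for small steps (Kurkova and Raschel~\cite{KR}) and for singular walks (Hoang, Raschel and Tarrago~\cite{HRT}). Nguyen and Wachtel~\cite{NW} recently proved local limit theorems there, with two moments only, when the drift points along an axis. For orthants, \cite{I09} reduces the convergence of the Martin kernel to the uniqueness of the positive harmonic function of certain centered walks. Such uniqueness results were later obtained by Duraj, Raschel, Tarrago and Wachtel~\cite{DRTW}.

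For convex cones, Duraj~\cite{Duraj} constructed a family of harmonic functions and conjectured the form of the Martin boundary in dimension two. The two works closest to ours are due to Ignatiouk-Robert. In~\cite{I20}, for a closed convex cone, the Martin kernel is shown to converge along each direction for which the exit time of the associated twisted walk has infinite mean. This gives all directions when the boundary is $C^1$, but leaves out sharp edges. In~\cite{I24}, the exact asymptotics of the Green function is obtained in an arbitrary open cone, for directions in a compact subset of the interior of the cone.

In this paper we treat all directions, in every dimension, for Lipschitz cones, convex or not. We show that the formula of~\cite{I24} holds, with a polynomial error term, whenever the distance to the boundary tends to infinity, however slowly. Under an accessibility condition, which is automatic for closed convex cones, rational polyhedral convex cones and $C^1$ cones, we also obtain the asymptotics at bounded distance from the boundary and the full Martin compactification. Examples show that neither the Lipschitz condition nor the accessibility condition can be omitted.

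Our method differs from those of~\cite{I20,I24}. The idea of turning a continuous harmonic function into a discrete superharmonic one, by adding a potential and shifting the argument, comes from the work of Varopoulos~\cite{Var} and of Denisov and Wachtel~\cite{DW} on centered walks. Here it is applied to the {\em direction} of the time-reversed walk. We combine it with the classical scheme which derives H\"older continuity from a weak Harnack inequality, in a form which tolerates errors near the boundary, as in De Silva and Savin~\cite{DS}.

\section{Main results}\label{main-results}

Let $d\geq 2$, let $\cC\subset\R^d$ be a non-empty open cone with vertex $0$, and put
\[
\Sigma=\cC\cap\Sp,\qquad \delta(x)=\dist(x,\R^d\setminus\cC),\qquad u_x=x/|x|.
\]
To treat open and closed cones together, we take as state space any set $\cE$ with $\cC\cap\Z^d\subset\cE\subset\overline{\cC}\cap\Z^d$. Let $(Z(n))$ be a random walk in $\Z^d$ with jump distribution $\mu$ and Green function $G$, let $\tau=\inf\{n: Z(n)\notin\cE\}$, and let
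\[
G_\cC(k,m)=\sum_{n\geq0}\P_k(Z(n)=m,\ \tau>n).
\]
The first two hypotheses are those of~\cite{I24}.

\medskip\noindent
{\em (A1): The walk is irreducible in $\Z^d$ and has non-zero mean, and the function $P(\alpha)=\sum_je^{\alpha\cdot j}\mu(j)$ is finite in a neighborhood of $D=\{\alpha\in\R^d:P(\alpha)\leq1\}$.}

\medskip\noindent
{\em (A2): $G_\cC(k,m)>0$ for all $k,m\in\cE$.}

\medskip\noindent
{\em (A3): $\Sigma\neq\Sp$, and near each point of $\partial\Sigma$, in some smooth chart of $\Sp$, the set $\Sigma$ is the region above the graph of a Lipschitz function.}

\medskip
For $d=2$, (A3) means that $\Sigma$ is a finite union of arcs whose endpoints are all distinct. Every convex cone $\cC\neq\R^d$ satisfies (A3), because $\Sigma$ is convex in the charts $u^\perp\ni y\mapsto u_{u+y}$. So does the complement of its closure.

Under (A1), the set $D$ is compact and $\nabla^2P$ is positive definite on it. Hence $\alpha\mapsto\nabla P(\alpha)/|\nabla P(\alpha)|$ is a smooth diffeomorphism from $\partial D$ onto $\Sp$.

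\begin{defi}
1) We denote by $u\mapsto\alpha(u)$ the inverse of this diffeomorphism. For $u\in\Sp$ we consider
\begin{itemize}
\item[--] the twisted law $\mu_u(j)=e^{\alpha(u)\cdot j}\mu(j)$, its mean $\fm(u)=|\fm(u)|u$, its matrix of second moments $\cQ(u)$, and the restriction $Q_u$ of the quadratic form $\cQ(u)$ to $u^\perp$;
\item[--] the reversed twisted walk $(\hat Z^u(n))$, which jumps by $-j$ with probability $\mu_u(j)$;
\item[--] the function
\[
h_{\alpha(u)}(k)=e^{\alpha(u)\cdot k}-\E_k\bigl(e^{\alpha(u)\cdot Z(\tau)},\ \tau<\infty\bigr),\qquad k\in\cE .
\]
\end{itemize}
2) For $m\neq0$ we let
\[
\Gamma(m)={\mathfrak c}(u_m)\,|m|^{-(d-1)/2}e^{-\alpha(u_m)\cdot m},\qquad
{\mathfrak c}(u)=\frac{|\fm(u)|^{(d-3)/2}}{(2\pi)^{(d-1)/2}\sqrt{\det Q_u}} .
\]
3) Let $\cL f=\dv(Q_u\nabla f)$, an elliptic operator on $\Sp$. We fix a smooth function $\chi_0\geq0$ with compact support in $\Sigma$, not identically zero on any component of $\Sigma$, and we denote by $\ph$ the solution of
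\[
-\cL\ph=\chi_0\ \text{ in }\Sigma,\qquad \ph=0\ \text{ on }\partial\Sigma .
\]
We set $\ph(x)=\ph(u_x)$ on $\cC$, $\ph=0$ outside $\cC$, and $\ph^*(x)=\sup_{|y-x|\leq1}\ph(y)$.
\end{defi}

The theorem of Ney and Spitzer~\cite[Theorem~2.2]{NS} states that under (A1), uniformly in the direction of $m$,
\be\label{NS}
G(0,m)\sim\Gamma(m)\quad\text{as }|m|\to\infty .
\ee
The main theorem of~\cite{I24} states that $G_\cC(k,m)\sim h_{\alpha(u_m)}(k)\Gamma(m)$ when $|m|\to\infty$ and $u_m\to u\in\Sigma$, so that $\delta(m)$ is of order $|m|$. (In the arXiv version of~\cite{I24}, the factor $\Gamma(m)$ is printed with another constant and the opposite sign in the exponent. We use the form dictated by \eqref{NS}, and reprove the statement below.) Our first result is the following.

\begin{theorem}\label{th1}
Under (A1)--(A3), there is $\kappa>0$ such that for every $k\in\cE$, uniformly over all $m\in\cE$ with $\delta(m)\geq1$,
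\be\label{eq-th1}
G_\cC(k,m)=h_{\alpha(u_m)}(k)\,\Gamma(m)\,\bigl(1+O(\delta(m)^{-\kappa})\bigr).
\ee
Moreover, $u\mapsto h_{\alpha(u)}(k)/\ph(u)$ extends from $\Sigma$ to a strictly positive H\"older continuous function $u\mapsto H_u(k)$ on $\oS$.
\end{theorem}

We have not tried to optimize $\kappa$. To handle the points at bounded distance from the boundary, we need to know that they can be reached from the inside.

\medskip\noindent
{\em (A4): For every $R>0$ there is $c_R>0$ such that for every $m\in\cE$, some $z\in\cE$ satisfies $\delta(z)\geq R$, $|z-m|\leq1/c_R$ and $G_\cC(z,m)\geq c_R$.}

\medskip
For $\Lambda\geq1$, let $\sigma_\Lambda$ be the first time $n\geq0$ at which the reversed twisted walk is outside the layer $\{z\in\cE:\delta(z)<\Lambda\}$. The boundary factor is
\[
V_\Lambda(m)=\E_m\bigl(\ph(\hat Z^{u_m}(\sigma_\Lambda))\bigr),\qquad V(m)=V_{|m|^{1/10}}(m).
\]
It does not depend on $k$, and $V(m)=\ph(u_m)$ when $\delta(m)\geq|m|^{1/10}$. We write $f\asymp g$ when $cg\leq f\leq Cg$ for some constants $c,C>0$.

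\begin{theorem}\label{th2}
Under (A1)--(A4), for every $k\in\cE$, as $|m|\to\infty$ in $\cE$ without any restriction,
\be\label{eq-th2}
G_\cC(k,m)=H_{u_m}(k)\,V(m)\,\Gamma(m)\,\bigl(1+O(|m|^{-\kappa/10})\bigr),
\ee
and $V(m)\asymp\ph^*(m)$.
\end{theorem}

Let $\hat\cE=\cE\sqcup\oS$ be the radial compactification of $\cE$, in which $m\to u\in\oS$ means that $|m|\to\infty$ and $u_m\to u$. Fix $k_0\in\cE$ and put
\[
K(k,m)=\frac{G_\cC(k,m)}{G_\cC(k_0,m)}\quad(m\in\cE),\qquad K(k,u)=\frac{H_u(k)}{H_u(k_0)}\quad(u\in\oS).
\]

\begin{theorem}\label{th3}
Under (A1)--(A4), the Martin compactification of the killed walk is $\hat\cE$, with Martin kernel $K$. The functions $K(\cdot,u)$, $u\in\oS$, are pairwise distinct, harmonic and minimal. Every non-negative harmonic function equals $\int_{\oS}K(\cdot,u)\,\nu(du)$ for a unique finite measure $\nu$.
\end{theorem}

In the main examples (A4) is not an additional hypothesis.

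\begin{prop}\label{prop-A4}
(A4) follows from (A1)--(A3) in each of these cases:
\begin{itemize}
\item[(i)] $\cC$ is convex and $\cE=\overline\cC\cap\Z^d$;
\item[(ii)] $\cC=\{\ell_1>0,\ldots,\ell_r>0\}$ for linear forms $\ell_i$ with integer coefficients, and $\cE=\cC\cap\Z^d$;
\item[(iii)] $\partial\Sigma$ is $C^1$, which is always the case for $d=2$.
\end{itemize}
\end{prop}

\begin{cor}
If $\cC\neq\R^d$ is any open convex cone and $\cE=\overline\cC\cap\Z^d$, then Theorems~\ref{th1}--\ref{th3} hold under (A1) and (A2) alone.
\end{cor}

Along the faces and edges of a polyhedral cone, the boundary factor is a power of $|m|$. Suppose that near $u\in\partial\Sigma$ the cone $\cC$ coincides with $\cC_u=\R u+\cK$, where $\cK$ is an open cone of $u^\perp$. Let $\Phi$ be the positive solution of $\dv(Q_u\nabla\Phi)=0$ in $\cK$, with $u$ fixed, which vanishes on $\partial\cK$. It is unique up to a constant, and homogeneous of some degree $p>0$. We extend it by $0$ to $u^\perp$, and then to $\R^d$ as a function constant along $u$.

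\begin{cor}\label{cor-edge}
In this situation, assume (A1)--(A4), $\cE=\cC\cap\Z^d$, and $u=u_b$ with $b\in\Z^d$. There is $c_u>0$ such that for $k\in\cE$, $y\in\cC_u\cap\Z^d$ and $m=y+nb$, as $n\to\infty$,
\[
G_\cC(k,m)\sim c_u\,H_u(k)\,v(y)\,|m|^{-p-(d-1)/2}\,e^{-\alpha(u)\cdot m}.
\]
Here $v(y)=\lim_{\Lambda\to\infty}\E_y\bigl(\Phi(\hat Z^u(\sigma_\Lambda))\bigr)\in(0,\infty)$, where $\sigma_\Lambda$ refers to the open cone $\cC_u$.
\end{cor}

For instance, $p=1$ on a face. Along the first axis of the octant of $\Z^3$, one has $p=\pi/\arccos(-\rho)$, where $\rho$ is the correlation of the last two coordinates under $\mu_{e_1}$.

Our last statement shows that the range $\delta(m)\to\infty$ in Theorem~\ref{th1} is optimal, that for general open cones the range of~\cite{I24} cannot be enlarged, and that (A4) is needed even for open convex cones.

\begin{prop}\label{prop-sharp}
Let $\cE=\cC\cap\Z^d$ and $J(m)=G_\cC(k,m)/\bigl(h_{\alpha(u_m)}(k)\Gamma(m)\bigr)$.
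\begin{itemize}
\item[(i)] If $\cC=\{x_d>0\}$ and $\mu$ satisfies (A1) and has full support, then $\lim_nJ(y+ne_1)>1$ for every $y\in\cE$.
\item[(ii)] For every function $\varrho(t)\to0$, there are an open cone of $\R^2$ and a law $\mu$ satisfying (A1) and (A2), a point $k$, and points $m_i$ with $\delta(m_i)\to\infty$ and $\delta(m_i)\geq\varrho(|m_i|)|m_i|$, such that $J(m_i)\to0$.
\item[(iii)] There are an open convex cone of $\R^3$ and a law $\mu$ satisfying (A1)--(A3) for which the Martin kernel has no continuous extension to $\hat\cE$.
\end{itemize}
\end{prop}

The idea of the proof of Theorem~\ref{th1} is as follows. The function $G_\cC(k,\cdot)$ is harmonic, except at $k$, for the reversed walk. After division by the order of magnitude of $G(0,\cdot)$, it becomes harmonic for a kernel $\Pi$ which moves towards the origin, and under which the direction diffuses approximately with generator $\cL$. Thus $\ph$ is almost harmonic for $\Pi$. In Lemmas~\ref{lem-psi} and~\ref{lem-barrier} we build a superharmonic function which absorbs the error, up to the boundary. Lemmas~\ref{lem-prop} and~\ref{lem-harnack} then show that the ratio of the normalized Green function to $\ph$ has oscillation $O(T^{-\kappa})$ on $\{|m|\geq T,\ |u_m-u|\leq T^{-1/2}\}$, apart from a boundary layer (Lemma~\ref{lem-osc}). Its limit is identified along interior directions.

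\section{Proof of Theorem~\ref{th1}}

In this section (A1)--(A3) are assumed. The constants $c,C>0$, and the thresholds implicit in ``$T$ large'', never depend on $u$, $m$ or $T$. Functions on $\Sp$ are extended by homogeneity of degree $0$. We often use the inequality $|u_x-u_y|\leq2|x-y|/|x|$. Let
\[
N(x)=\max_{\alpha\in D}\alpha\cdot x,\qquad A(x)=\max(1,|x|)^{-(d-1)/2}e^{-N(x)},\qquad\delta_*=1+\delta .
\]
Then $N(x)=\alpha(u_x)\cdot x$ and $\nabla N(x)=\alpha(u_x)$. By (A1), by Taylor's formula for $P$ at $\alpha(u_x)$, and by \eqref{NS}, respectively,
\be\label{basic}
\mu_u(j)\leq Ce^{-c|j|},\qquad N(x)-\alpha(u)\cdot x\asymp|x|\,|u_x-u|^2,\qquad G(0,m)\asymp A(m).
\ee
Since $N(m-j)\geq\alpha(u_m)\cdot(m-j)$ (with $u_0$ arbitrary),
\be\label{ratioA}
A(m-j)/A(m)\leq(1+|j|)^{(d-1)/2}e^{\alpha(u_m)\cdot j}.
\ee
We define
\be\label{Pi}
\Pi f(m)=\sum_{j\in\Z^d}\pi(m,j)f(m-j),\qquad \pi(m,j)=\mu(j)\frac{A(m-j)}{A(m)}\leq Ce^{-c|j|}.
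\ee
For a fixed $k\in\cE$, the function
\[
g(m)=G_\cC(k,m)/A(m)
\]
is bounded, is positive on $\cE$, vanishes outside $\cE$, and satisfies $\Pi g=g$ on $\cE\setminus\{k\}$.

\begin{lemma}\label{lem-max}{\bf Maximum principle.}
Let $f$ be bounded on $\Z^d$. If $f\leq\Pi f$ at every point where $f>0$, then $f\leq0$.
\end{lemma}

\begin{proof}
We have $f^+\leq\Pi f^+$ everywhere, so $f^+\leq\|f\|_\infty\Pi^i1$ for all $i$. By \eqref{basic},
\[
A(m)\,\Pi^i1(m)=\sum_zA(z)\P_z(Z(i)=m)\leq C\sum_{l\geq i}\P_0(Z(l)=m),
\]
which tends to $0$ as $i\to\infty$.
\end{proof}

\begin{lemma}\label{lem-taylor}{\bf Expansion of $\Pi$.}
Fix $\beta\geq0$. Let $n=|m|$ be large and $1\leq r\leq n$. Suppose that $f$ is $C^3$ in the ball $B(m,r)$, with $|\nabla^if|\leq Mr^{-i}$ there for $0\leq i\leq3$, and that $|f(m-j)|\leq M(1+|j|)^\beta$ for all $j\in\Z^d$. Then
\[
\Pi f(m)-f(m)=-\fm(u_m)\cdot\nabla f(m)+\tfrac12\tr\bigl(\cQ(u_m)\nabla^2f(m)\bigr)+O\Bigl(\frac M{r^3}+\frac M{nr}\Bigr).
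\]
\end{lemma}

\begin{proof}
For $|j|\leq n^{1/4}$, Taylor's formula for $\log A$ gives
\[
\pi(m,j)=\mu_{u_m}(j)\Bigl(1-\tfrac12\,j\cdot\nabla^2N(m)j+\frac{d-1}2\,\frac{m\cdot j}{n^2}+O\bigl(|j|^4n^{-2}\bigr)\Bigr).
\]
Larger jumps are negligible by \eqref{basic} and \eqref{Pi}. Write $\nabla P(\nabla N(x))=\lambda(x)x$, where $\lambda(x)=|\fm(u_x)|/|x|$ is homogeneous of degree $-1$. Taking the divergence gives $\tr(\cQ\nabla^2N)=(d-1)\lambda$. Also $m\cdot\fm(u_m)/n^2=\lambda(m)$. So the two terms of order $1/n$ cancel when summed over $j$, and
\[
\sum_j\pi(m,j)=1+O(n^{-2}).
\]
The first and second moments of $\pi(m,\cdot)$ are $\fm(u_m)+O(1/n)$ and $\cQ(u_m)+O(1/n)$. Finally, for every $j$, the value $f(m-j)$ differs from its second order Taylor polynomial at $m$ by at most $CMr^{-3}(1+|j|)^{\beta+5}$. Summing against $\pi(m,\cdot)$ proves the lemma.
\end{proof}

We shall use the following classical facts on Lipschitz sets and on elliptic operators in divergence form; see \cite{Anc78,CFMS,JK}, and \cite{Anc86} for Hardy's inequality. They are transferred to $\Sigma$ by finitely many charts, and are elementary for $d=2$. For $x\in\Sigma$ and $0<r\leq4$, write $B_r=\{y\in\Sigma:|y-x|<r\}$.

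\begin{itemize}
\item[(F1)] {\em Interior balls.} For $x\in\overline\cC$ and $r>0$ there is $x'$ with $|x'-x|\leq r$ and $\delta(x')\geq cr$. If $x\in\oS$ and $r\leq4$, one can take $x'\in\Sigma$.
\item[(F2)] {\em Chains.} For every $L$ there is $L_1\geq L$ such that, for small $r$, any two points of $\Sigma\cap\{\delta\geq r/L\}$ at distance at most $Lr$ are joined by a curve of length at most $L_1r$ in $\Sigma\cap\{\delta\geq r/L_1\}$.
\item[(F3)] {\em Inward field.} There is a smooth map $e:\Sp\to\R^d$ with $|e|\leq1$ such that $\delta(x+Re(u_x))\geq c(\delta(x)+R)$ for $x\in\overline\cC$ and $0<R\leq c|x|$. (Glue the vertical directions of the local graphs by a partition of unity.)
\item[(F4)] {\em Hardy's inequality.} $\int_\Sigma f^2\delta^{-2}\leq C\int_\Sigma|\nabla f|^2$ for $f\in H_0^1(\Sigma)$. Moreover $\int_{B_r}\delta^{-\beta}\leq Cr^{d-1-\beta}$ for $0\leq\beta\leq1/2$.
\item[(F5)] {\em Boundary Harnack principle.} If $0\leq f\in H^1_0(\Sigma)$ and $\cL f=0$ in $B_r$, then $f(x)/\ph(x)\leq Cf(y)/\ph(y)$ for $y\in B_{cr}$. (Recall that $\cL\ph=0$ near $\partial\Sigma$. If $\delta(x)\geq2cr$, this is the interior Harnack inequality.)
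\item[(F6)] {\em Growth and derivatives.} There is $\gamma\geq1$ such that for $x\in\cC$, $y\in\R^d$ and $i\leq3$,
\[
\ph(y)\leq C\ph(x)\bigl(1+|x-y|/\delta(x)\bigr)^\gamma,\qquad|\nabla^i\ph(x)|\leq C\ph(x)\delta(x)^{-i}.
\]
(The first bound is Carleson's estimate followed by a Harnack chain. The second is the interior Schauder estimate~\cite{GT}.)
\end{itemize}
By (F1) and (F6), $\ph^*\asymp\ph$ on $\{\delta\geq1\}$, and for $m\in\cE\setminus\{0\}$ and $y\in\R^d$,
\be\label{phistar}
\ph(y)\leq C\ph^*(m)(1+|y-m|)^\gamma,\qquad \ph^*(m)\geq c|m|^{-\gamma}.
\ee

\begin{lemma}\label{lem-psi}{\bf A potential on the sphere.}
There are $\eps\in(0,1/4]$ and a smooth function $\psi$ on $\Sigma$ such that
\[
\psi\asymp\ph\,\delta^{-\eps},\qquad-\cL\psi\asymp\psi\,\delta^{-2},\qquad|\nabla^i\psi|\leq C\psi\,\delta^{-i}\quad(i\leq3).
\]
\end{lemma}

\begin{proof}
Fix $x\in\Sigma$ and let $M_r=\sup_{B_r}\ph$. By (F1) and (F6), $M_{2r}\leq CM_r$ and $\|\ph\|_{L^2(B_r)}\asymp M_rr^{(d-1)/2}$. We first show that for $\eps$ small enough,
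\be\label{hardy}
\int_{B_r}\ph^2\delta^{-2-2\eps}\leq CM_r^2\,r^{d-3-2\eps},\qquad0<r\leq4 .
\ee
Let $\chi$ be a cutoff equal to $1$ on $B_r$ and to $0$ outside $B_{2r}$, with $|\nabla\chi|\leq C/r$. For $s>0$ put $\zeta=\chi\max(\delta,s)^{-\eps}$. Testing the equation for $\ph$ against $\ph\zeta^2$ gives
\[
\int Q\nabla(\ph\zeta)\cdot\nabla(\ph\zeta)=\int\ph^2\,Q\nabla\zeta\cdot\nabla\zeta+\int\chi_0\ph\zeta^2 .
\]
Since $\chi_0\leq C\ph$, (F4) yields, with $C$ independent of $\eps$ and $s$,
\[
\int\ph^2\zeta^2\delta^{-2}\leq C\eps^2\int\ph^2\zeta^2\delta^{-2}+Cr^{-2}\int_{B_{2r}}\ph^2\delta^{-2\eps}.
\]
Choose $\eps$ with $C\eps^2\leq1/2$ and let $s\to0$. With the second part of (F4), this proves \eqref{hardy}.

Let $\tilde\delta\asymp\delta$ be a smooth regularized distance on $\Sigma$, with $|\nabla^i\tilde\delta|\leq C_i\delta^{1-i}$, and let $f=\ph\tilde\delta^{-2-\eps}$. By \eqref{hardy}, $\delta f\in L^2(\Sigma)$. So by (F4) the equation $-\cL\psi=f$ has a unique solution $\psi\in H_0^1(\Sigma)$, and $\psi\geq0$.

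Put $r_i=2^{i-1}\delta(x)$. Let $f_0$ be the restriction of $f$ to $B_{r_0}$, and let $f_i$ be its restriction to $B_{r_i}\setminus B_{r_{i-1}}$, for $i\geq1$ with $r_i\leq4$. Let $\psi_i\geq0$ be the corresponding solutions, so that $\psi=\sum_i\psi_i$. Testing against $\psi_i$ and using (F4) gives $\|\psi_i/\delta\|_2\leq C\|\delta f_i\|_2$. As $\delta\leq3r_i$ on $B_{r_i}$, \eqref{hardy} implies
\[
\|\psi_i\|_{L^2(B_{r_i})}\leq CM_{r_i}r_i^{(d-1)/2-\eps}.
\]
For $i\geq1$ we have $\cL\psi_i=0$ in $B_{r_{i-1}}$, so (F5) gives
\[
\frac{\psi_i(x)}{\ph(x)}\leq C\,\frac{\|\psi_i\|_{L^2(B_{cr_i})}}{\|\ph\|_{L^2(B_{cr_i})}}\leq Cr_i^{-\eps}.
\]
For $i=0$ the same bound follows from the interior estimate
\[
\psi_0(x)\leq Cr_0^{-(d-1)/2}\|\psi_0\|_{L^2(B_{r_0})}+Cr_0^2\sup f_0 .
\]
Summing over $i$, we get $\psi(x)\leq C\ph(x)\delta(x)^{-\eps}$. The reverse inequality follows by comparing $\psi$ with $y\mapsto cf(x)(r_0^2-|y-x|^2)$ in $B_{r_0}$. The bounds on the derivatives are then interior Schauder estimates.
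\end{proof}

From now on $\eps$ is fixed. For $m\in\cE\setminus\{0\}$ and $T\geq1$ we let
\[
\cR(m)=\ph^*(m)\bigl(\delta_*(m)^{-2-\eps}+|m|^{-1-\eps/2}\bigr),\qquad
\omega_T(m)=\ph^*(m)\bigl(\sqrt T/\delta_*(m)\bigr)^\eps .
\]
By \eqref{phistar},
\be\label{Rlow}
\cR(m)\geq c|m|^{-\gamma-2}.
\ee
For fixed $T$, we have $\omega_T(m)/\ph(m)\to0$ as $\delta(m)\to\infty$.

\begin{lemma}\label{lem-barrier}{\bf Barriers.} Let $T$ be large and $\cE_T=\{m\in\cE:|m|\geq T\}$.
\begin{itemize}
\item[(i)] If $1\leq b\leq\sqrt T$ and $\chi$ is a function on $\Sp$ with $|\nabla^i\chi|\leq Cb^i$ for $0\leq i\leq3$, then
\[
|\Pi(\ph\chi)-\ph\chi|\leq C\bigl(1+bT^{(\eps-1)/2}\bigr)\cR\quad\text{on }\cE_T .
\]
In particular $|\Pi\ph-\ph|\leq C\cR$ on $\cE_T$.
\item[(ii)] There is a function $w_T$ on $\Z^d$, vanishing outside $\cE$, with $|w_T|\leq CT^{\eps/2}$, such that
\[
w_T\asymp\ph+\omega_T\quad\text{and}\quad\Pi w_T-w_T\leq-T^{\eps/2}\cR\qquad\text{on }\cE_T .
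\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $n=|m|$ and $\xi=\max(1/\delta_*(m),n^{-1/2})$, so that $\cR\asymp\ph^*\xi^{2+\eps}$. If $f(x)=|x|^{-a}f_1(u_x)$ with $0\leq a\leq1$, then $-\fm(u_x)\cdot\nabla f(x)=a|\fm(u_x)|f(x)/|x|$. Comparing principal symbols, we also have
\be\label{trace}
\tr\bigl(\cQ(u_x)\nabla^2f(x)\bigr)=|x|^{-a-2}\bigl(\cL f_1+O(|f_1|+|\nabla f_1|)\bigr)(u_x).
\ee

(i) If $\delta(m)<2$, then $\cR(m)\asymp\ph^*(m)$, and the claim follows from \eqref{Pi} and \eqref{phistar}. Otherwise, apply Lemma~\ref{lem-taylor} with $r=\min(\delta(m)/2,n/b)$ and $M=C\ph(m)$. By (F6) and \eqref{trace}, at the point $m$,
\[
|\Pi(\ph\chi)-\ph\chi|\leq C\ph\Bigl(\frac1{\delta^3}+\frac b{n\delta}+\frac{b^2}{n^2}\Bigr)\leq C\ph\Bigl(\xi^3+\frac bn\,\xi\Bigr).
\]
Since $b/n\leq bT^{(\eps-1)/2}\xi^{1+\eps}$ for $n\geq T$, this proves (i).

(ii) {\em Step 1.} Let $w'(x)=|x|^{-\eps/2}\ph(x)$, with $w'(0)=0$. If $\delta(m)\geq2$, Lemma~\ref{lem-taylor} with $r=\delta(m)/2$ gives $\Pi w'-w'\geq w'(c/n-C\xi^3)$. If $\delta(m)<2$, we use $\Pi w'\geq0$. In both cases,
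\be\label{w1}
\Pi w'-w'\geq c\,\ph^*n^{-1-\eps/2}-Cn^{-\eps/2}\cR .
\ee

{\em Step 2.} Let $F(x)=|x|^{-\eps}\psi(u_x)$ on $\cC$. By Lemma~\ref{lem-psi} and \eqref{trace},
\be\label{F}
F\asymp\ph\delta^{-\eps},\qquad|\nabla^iF|\leq CF\delta^{-i},\qquad\tr(\cQ\nabla^2F)\leq-\frac{cF}{\delta^2}+\frac{CF}{|x|\delta}.
\ee
For a large $R$, let $\Theta(x)=x+Re(u_x)$. Define $w''=F\circ\Theta$ on $\cE_{R/c}$, where $c\leq1/2$ is the constant of (F3), and $w''=0$ elsewhere. Until $R$ is chosen, constants do not depend on it.

Let $m\in\cE_{R/c}$ and $r=c'(\delta(m)+R)$, with $c'$ small. We have $\nabla\Theta=I+O(R/n)$, and $\nabla^i\Theta=O(R/n^i)$ for $i=2,3$. By (F3), $\delta(\Theta(m))\asymp r$, and $\Theta$ maps $B(m,r)$ into the ball of center $\Theta(m)$ and radius $\delta(\Theta(m))/2$. Let $f=F\circ\Theta$ on $B(m,r)\cup\cE_{R/c}$ and $f=0$ elsewhere. Then $w''\leq f$, with equality at $m$, and $|\nabla^if|\leq Cf(m)r^{-i}$ on $B(m,r)$. By (F3) and (F6), $f(m-j)\leq Cf(m)(1+|j|)^{\gamma+1}$ for all $j$. Thus Lemma~\ref{lem-taylor} applies to $f$.

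Since $e(u_x)$ is constant along rays,
\[
m\cdot\nabla f(m)=m\cdot\nabla F(\Theta(m))=-\eps f(m)-R\,e(u_m)\cdot\nabla F(\Theta(m))=O(f(m)).
\]
Furthermore, $\nabla^2f(m)=\nabla^2F(\Theta(m))+O(f(m)/(nr))$ and $\cQ(u_m)=\cQ(u_{\Theta(m)})+O(R/n)$. With \eqref{F}, we obtain
\[
\Pi w''(m)-w''(m)\leq w''(m)\bigl(-cr^{-2}+Cr^{-3}+Cn^{-1}\bigr).
\]
Now fix $R$ so large that the second term is at most half the first in absolute value. Then $w''\asymp\ph^*\delta_*^{-\eps}$ on $\cE_{R/c}$. The term $Cn^{-1}$ is absorbed by the first one unless $\delta_*\geq c\sqrt n$, and in that case $\delta_*^{-\eps}\leq Cn^{-\eps/2}$. Therefore
\be\label{w2}
\Pi w''-w''\leq-c\,\cR+C\ph^*n^{-1-\eps/2}.
\ee

{\em Step 3.} By \eqref{w1} and \eqref{w2}, for suitable $C_1,C_2>0$, the function $w=C_1w''-C_2w'$ satisfies $\Pi w-w\leq-2\cR$ on $\cE_T$ for $T$ large. Put $w_T=T^{\eps/2}w+(C_2+1)\ph$. On $\cE_T$ we have $0\leq T^{\eps/2}w'\leq\ph$ and $T^{\eps/2}w''\asymp\omega_T$. Together with (i), this proves (ii).
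\end{proof}

For $u\in\oS$, which we omit from the notation, let
\begin{align*}
U(T,L)&=\{m\in\cE:\ |m|\geq T,\ |u_m-u|\leq L/\sqrt T\},\\
X(T,L)&=\{m\in U(T,L):\ |m|\leq2T,\ \delta(m)\geq\sqrt T/L\}.
\end{align*}
Let $\cS(T,L)$ be the set of bounded functions $q$ on $\Z^d$, vanishing outside $\cE$, such that
\[
q\geq-T\ \text{ on }\Z^d,\qquad q\geq0\ \text{ on }U(T,L),\qquad\Pi q\leq q\ \text{ on }U(T,L)\cap\{|m|>2T\}.
\]
Note that $\cS(T,L')\subset\cS(4T,2L)$ when $L'\geq L$.

\begin{lemma}\label{lem-prop}{\bf Propagation of lower bounds.}
For every $\eta\in(0,1)$ there is $L\geq2$ with the following property, for $T$ large and all $u\in\oS$. If $q\in\cS(T,2L)$ and $q\geq\ph$ on $X(T,L)$, then
\[
q\geq\ph-\eta(\ph+\omega_T)\quad\text{on }U(T,1).
\]
\end{lemma}

\begin{proof}
Choose $\eta'>0$ such that $\eta'w_T\leq\eta(\ph+\omega_T)$ on $\cE_T$. Let $0\leq\chi\leq1$ be a cutoff on $\Sp$, equal to $1$ within distance $L/(2\sqrt T)$ of $u$ and to $0$ beyond distance $L/\sqrt T$, with $|\nabla^i\chi|\leq C(\sqrt T/L)^i$. Put $W=\ph\chi-\eta'w_T$. If $L$ is large and then $T$ is large, Lemma~\ref{lem-barrier} gives
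\[
\Pi W-W\geq\bigl(\eta'T^{\eps/2}-C-CT^{\eps/2}/L\bigr)\cR\geq\cR\quad\text{on }\cE_T .
\]

Let $f=W-q$ on $U(T,2L)$ and $f=0$ elsewhere, and suppose that $f(m)>0$. Then $W(m)>0$, so $m\in U(T,L)$ and $\ph(m)>c\eta'\omega_T(m)$. The last inequality gives $\delta_*(m)\geq(c\eta')^{1/\eps}\sqrt T$, hence $\delta(m)\geq\sqrt T/L$ for $L$ and $T$ large. Since $W\leq\ph\leq q$ on $X(T,L)$, we must have $|m|>2T$.

Every point of $\cE\setminus U(T,2L)$ is then at distance at least $|m|/(2\sqrt T)\geq\sqrt{|m|}/2$ from $m$. The function $W-q$ is at most $CT$ and vanishes outside $\cE$. By \eqref{Pi} and \eqref{Rlow},
\[
f(m)\leq\Pi(W-q)(m)-\cR(m)\leq\Pi f(m)+CTe^{-c\sqrt{|m|}}-\cR(m)\leq\Pi f(m).
\]
Lemma~\ref{lem-max} shows that $f\leq0$. This proves the lemma, because $\chi=1$ on $U(T,1)$.
\end{proof}

\begin{lemma}\label{lem-harnack}{\bf Weak Harnack inequality.}
For every $L\geq2$ there are $L'\geq L$ and $c_1\in(0,1]$ with the following property, for $T$ large and all $u\in\oS$. If $q_+,q_-\in\cS(T,L')$ and $q_++q_-\geq2\ph$ on $U(T,L')$, then one of the functions $q_\pm$ is at least $c_1\ph$ on the whole of $X(4T,L)$.
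\end{lemma}

\begin{proof}
Write $x=t(x)u+y(x)$ with $y(x)\perp u$. Let $s=\rho\sqrt T$, where the small constant $\rho$ is chosen below, and let
\[
\cB_\ell=\{|t|\leq\ell s^2,\ |y|\leq\ell s\},\qquad\cD=\{s^2\leq t\leq3s^2,\ |y|\leq3s\}.
\]

{\em Step 1: the Green function of a box.} The expected number of visits of $\hat Z^u$ to $z-x$, starting from $z$, is $G^u(x)=e^{\alpha(u)\cdot x}G(0,x)$. By \eqref{basic}, $G^u\geq cs^{1-d}$ on $\cD$, and for $x\neq0$,
\[
G^u(x)\leq C|x|^{-(d-1)/2}e^{-c|y(x)|^2/|x|}\leq C\max\bigl(|t(x)|^{1/2},|y(x)|\bigr)^{1-d}.
\]
Start the walk at $z$, and let $\zeta$ be its exit time from $z+\cB_\ell$, where $\ell\geq6$. For $z'\in z-\cD$ we have $\hat Z^u(\zeta)-z'\notin\cB_{\ell/2}$. So the expected number of visits to $z'$ after time $\zeta$ is at most $C\ell^{-(d-1)/2}s^{1-d}$. We fix $\ell$, depending only on $\mu$, so that this is at most half of $G^u(z-z')$. Because of the drift, Chernoff's bound gives $\P_z(\zeta>i)\leq e^{-ci}$ for $i\geq I=\lceil Cs^2\rceil$. Hence, for $s$ large,
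\be\label{box}
\sum_{i\leq I}\P_z(\hat Z^u(i)=z',\ \zeta>i)\geq cs^{1-d},\qquad z'\in(z-\cD)\cap\Z^d .
\ee

{\em Step 2: a mean value inequality.} For $q\in\cS(T,L')$, put
\[
\tilde q(x)=T^{(d-1)/2}e^{\alpha(u)\cdot x}A(x)q(x).
\]
This function is bounded, is at least $-T^{(d+1)/2}$, and is superharmonic for $\hat Z^u$ wherever $\Pi q\leq q$. Suppose that
\be\label{inside}
(z+\cB_{2\ell})\cap\Z^d\subset U(T,L')\cap\{|x|>2T\}.
\ee
Then $\tilde q(\hat Z^u(i\wedge\zeta))$ is a supermartingale, and it is non-negative unless the walk has made a jump of length at least $s$. For $i\leq I$, therefore,
\[
\tilde q(z)\geq\E_z\bigl(\tilde q(\hat Z^u(i)),\ \zeta>i\bigr)-CT^{(d+1)/2}Ie^{-cs}.
\]
Averaging over $i\leq I$ and using \eqref{box}, we get for $T$ large
\be\label{mean}
\tilde q(z)\geq cs^{-d-1}\sum_{z'\in(z-\cD)\cap\Z^d}\tilde q(z')-e^{-cs}.
\ee

{\em Step 3: chaining.} By (F1), fix $v\in\Sigma$ with $|v-u|\leq T^{-1/2}$ and $\delta(v)\geq cT^{-1/2}$. Let $m\in X(4T,L)$. By (F2) there is $L_1$, depending only on $L$, such that $u_m$ is joined to $v$ by a curve in $\Sigma$ of length at most $L_1T^{-1/2}$, which stays within $L_1T^{-1/2}$ of $u$, and on which $\delta\geq T^{-1/2}/L_1$.

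Choose points $x_0=m,x_1,\ldots,x_J$ whose directions are equally spaced along this curve, and such that $t(x_i)$ decreases to $t(x_J)=3T$ by equal steps of size between $2s^2$ and $5s^2/2$. Then $J\asymp\rho^{-2}$ and $|y(x_i)-y(x_{i+1})|\leq CL_1\rho s$. Moreover, every $x\in x_i+\cB_{3\ell}$ satisfies $|u_x-u_{x_i}|\leq CL_1\rho\,T^{-1/2}$.

We fix $\rho$, depending on $L$, so small that $|y(x_i)-y(x_{i+1})|\leq s$ and that all such $x$ satisfy
\[
2T<|x|\leq9T,\qquad|u_x-u|\leq2L_1T^{-1/2},\qquad\delta(u_x)\geq T^{-1/2}/(2L_1).
\]
Take $L'=2L_1$. On the boxes $x_i+\cB_{3\ell}$ we have $\tilde q\asymp q$ by \eqref{basic}, and $\ph\asymp\ph(v)\geq cT^{-\gamma}$ by (F6). The constants now depend on $L$.

Let $Y_i$ be the set of lattice points of $x_i+\{|t|\leq s^2/4,\ |y|\leq s\}$; its cardinality is $\asymp s^{d+1}$. Every $z\in Y_i$ satisfies \eqref{inside} and $Y_{i+1}\subset z-\cD$. By \eqref{mean}, the minimum of $\tilde q$ on $Y_i$ is at least $c$ times its average on $Y_{i+1}$, minus $e^{-cs}$. Iterating $J$ times,
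\[
q(m)\geq\frac c{|Y_J|}\sum_{z\in Y_J}q(z)-Ce^{-c\sqrt T}.
\]
The set $Y_J$ does not depend on $m$, and one of the functions $q_\pm$ has average at least $c\ph(v)$ on it. This function satisfies the conclusion.
\end{proof}

\begin{lemma}\label{lem-osc}{\bf Decay of the oscillation.}
There is $\kappa\in(0,\eps/4]$ with the following property. For every $k\in\cE$ we have $g\leq C\ph^*$ on $\cE$, and there are $T_0$ and a bounded function $a$ on $\oS$ such that, for all $u\in\oS$ and $T\geq T_0$,
\be\label{osc}
|g-a(u)\ph|\leq CT^{-\kappa}(\ph+\omega_T)\quad\text{on }U(T,1).
\ee
Here $C$ and $T_0$ may depend on $k$.
\end{lemma}

\begin{proof}
Take $L$ from Lemma~\ref{lem-prop} with $\eta=1/2$, and then $L'$ and $c_1$ from Lemma~\ref{lem-harnack}. Let $\theta=1-c_1/8$. Let $C_3\geq1$ be such that $C_3^{-1}\leq w_S/(\ph+\omega_S)\leq C_3$ on $\cE_S$ for all large $S$. Fix $M\geq L'^2$ so large that $C_3^2M^{-\eps/2}\leq c_1/8$ and that the number $\kappa$ defined by $\theta=(4M)^{-\kappa}$ is at most $\eps/4$. Finally, let $T_0>|k|$ be large, and put $T_i=(4M)^iT_0$.

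{\em The initial bound.} Choose $B\geq\|g\|_\infty$ such that $g\leq Bw_{T_0}$ on the finite set $\cE_{T_0}\cap\{|m|\leq2T_0\}$. Let $f=g-Bw_{T_0}$ on $\cE_{T_0}$ and $f=0$ elsewhere. If $f(m)>0$, then $|m|>2T_0$, and by Lemma~\ref{lem-barrier} and \eqref{Rlow},
\[
f(m)\leq\Pi f(m)+BT_0^{\eps/2}\bigl(Ce^{-c|m|}-\cR(m)\bigr)\leq\Pi f(m).
\]
By Lemma~\ref{lem-max}, $g\leq\beta_0(\ph+\omega_{T_0})$ on $\cE_{T_0}$, where $\beta_0=C_3B$. In particular $g\leq C\ph^*$.

{\em The induction.} Fix $u$ and let $\beta_i=\theta^i\beta_0$. We construct numbers $a_i$, with $a_0=0$ and $|a_{i+1}-a_i|=c_1\beta_i/4$, such that
\be\label{induction}
|g-a_i\ph|\leq\beta_i(\ph+\omega_{T_i})\quad\text{on }U(T_i,1).
\ee
The case $i=0$ has just been proved. Assume \eqref{induction}, and note that $|a_i|\leq2\beta_0$ and $\beta_0/\beta_i\leq T_i^{\eps/4}$. Put $S=MT_i$ and
\[
w=C_3M^{-\eps/2}w_S,\qquad q_\pm=\ph+w\pm(g-a_i\ph)/\beta_i .
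\]
On $\cE_S$ we have
\be\label{wsmall}
\omega_{T_i}\leq w\leq\frac{c_1}8(\ph+\omega_{T_{i+1}}).
\ee
Since $U(S,L')\subset U(T_i,1)$, it follows that $q_\pm\geq0$ and $q_++q_-\geq2\ph$ on $U(S,L')$. If $T_0$ is large, Lemma~\ref{lem-barrier} gives
\[
\Pi q_\pm-q_\pm\leq\bigl(-C_3T_i^{\eps/2}+CT_i^{\eps/4}\bigr)\cR\leq0\quad\text{on }\cE_S,
\]
and $q_\pm\geq-CT_i^{\eps/2}\geq-c_1S$ everywhere. So $q_\pm$ and $q_\pm/c_1$ belong to $\cS(S,L')$.

By Lemma~\ref{lem-harnack}, one of $q_\pm$ is at least $c_1\ph$ on $X(T_{i+1},L)$. Suppose it is $q_+$; the other case is symmetric. Lemma~\ref{lem-prop}, applied to $q_+/c_1$, gives $q_+\geq\frac{c_1}2(\ph-\omega_{T_{i+1}})$ on $U(T_{i+1},1)$. Since also $q_-\geq0$ there,
\[
-\Bigl(1-\frac{c_1}2\Bigr)\ph-w-\frac{c_1}2\,\omega_{T_{i+1}}\leq\frac{g-a_i\ph}{\beta_i}\leq\ph+w .
\]
With $a_{i+1}=a_i+c_1\beta_i/4$, and using \eqref{wsmall}, we obtain
\[
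\frac{|g-a_{i+1}\ph|}{\beta_i}\leq\Bigl(1-\frac{c_1}4\Bigr)\ph+w+\frac{c_1}2\,\omega_{T_{i+1}}\leq\theta(\ph+\omega_{T_{i+1}}).
\]
This completes the induction. The limit $a(u)=\lim a_i$ satisfies $|a(u)-a_i|\leq2\beta_i$. Choosing $i$ with $T_i\leq T<T_{i+1}$ gives \eqref{osc}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th1}.}
If $\delta(m)\geq T_0$, apply \eqref{osc} with $u=u_m$ and $T=\delta(m)\leq|m|$. If $1\leq\delta(m)<T_0$, use $g\leq C\ph^*$. In both cases,
\be\label{g-asym}
g(m)=\ph(m)\bigl(a(u_m)+O(\delta(m)^{-\kappa})\bigr),\qquad\delta(m)\geq1 .
\ee

If $u,u'\in\oS$ and $|u-u'|\leq1/(2\sqrt T)$, the two corresponding sets $U(T,1)$ have common points with arbitrarily large $\delta$. So \eqref{osc} gives $|a(u)-a(u')|\leq CT^{-\kappa}$. Hence
\be\label{holder}
|a(u)-a(u')|\leq C|u-u'|^{2\kappa}.
\ee

Next, fix $u\in\oS$ and a large $T$, and take $L$ from Lemma~\ref{lem-prop} with $\eta=1/2$. By (A2) there is $B$ such that $Bg\geq\ph$ on the finite set $X(T,L)$. The lemma gives $2Bg\geq\ph-\omega_T$ on $U(T,1)$. Letting $m\to u$ with $\delta(m)\to\infty$, we get $a(u)\geq1/(2B)>0$.

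It remains to identify $a$. We use the Markov property in the form
\[
G_\cC(k,m)=G(k,m)-\sum_{z\notin\cE}\P_k(Z(\tau)=z,\ \tau<\infty)\,G(z,m),
\]
and estimate the exit distribution as in~\cite{I24}. Let $m\to u\in\Sigma$. By \eqref{NS}, $G(z,m)/\Gamma(m)\to e^{\alpha(u)\cdot z}$ for each $z$. The exit probability at $z$ is at most $G(k,z)\leq Ce^{-N(z)}$. By \eqref{ratioA} and \eqref{basic}, the term of index $z$, divided by $\Gamma(m)$, is therefore at most
\[
C(1+|z|)^{(d-1)/2}e^{\alpha(u_m)\cdot z-N(z)}\leq C(1+|z|)^{(d-1)/2}e^{-c\,\delta(u_m)^2|z|}.
\]
By dominated convergence, $G_\cC(k,m)/\Gamma(m)\to h_{\alpha(u)}(k)$. Comparing with \eqref{g-asym}, we find $h_{\alpha(u)}(k)=a(u)\ph(u)/{\mathfrak c}(u)$ on $\Sigma$. Thus
\[
H_u(k)=a(u)/{\mathfrak c}(u)
\]
is the required extension. Since $\min_{\oS}a>0$, \eqref{g-asym} is \eqref{eq-th1}. \qed

\section{Proof of Theorem~\ref{th2}}

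We keep the notation $g$ and $a$ of the previous section.

\begin{lemma}\label{lem-layer}{\bf Exit from the boundary layer.}
Under (A1)--(A3), for the walk $\hat Z^u$, uniformly in $u$, $m$, $i$ and $\Lambda\geq1$,
\[
\P_m(\sigma_\Lambda>i)\leq Ce^{-ci/\Lambda^2}.
\]
\end{lemma}

\begin{proof}
Every ball $B(x,r)$ contains a ball of radius $cr$ which either does not meet $\overline\cC$ or is contained in $\{\delta\geq cr\}$. Indeed, either $B(x,r/2)$ does not meet $\overline\cC$, or (F1) applies.

Let $l=\lceil C\Lambda^2\rceil$ with $C$ large. For any $z$, the ball $B(z-l\fm(u),\sqrt l)$ then contains a ball of radius $c\sqrt l$ disjoint from the layer. The laws $\mu_u$ have bounded third moments. Their covariance matrices are continuous in $u$, and non-degenerate by irreducibility. By the multidimensional Berry--Esseen theorem, the walk started at $z$ lies in the smaller ball at time $l$ with probability at least $c$. The Markov property concludes the proof.
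\end{proof}

\begin{lemma}\label{lem-V}
Under (A1)--(A3), as $|m|\to\infty$ in $\cE$, uniformly in $1\leq\Lambda\leq|m|^{1/10}$,
\[
g(m)=a(u_m)V_\Lambda(m)\bigl(1+O(\Lambda^{-\kappa})\bigr)+O\bigl(e^{-c|m|^{1/20}}\bigr).
\]
\end{lemma}

\begin{proof}
Let $n=|m|$, $u=u_m$ and $\tilde g(z)=n^{(d-1)/2}e^{\alpha(u)\cdot z}G_\cC(k,z)$. Then $\tilde g(m)=g(m)$, $0\leq\tilde g\leq Cn^{(d-1)/2}$, and $\tilde g$ is harmonic for $\hat Z^u$ on $\cE\setminus\{k\}$. Let $\zeta$ be the exit time from $B(m,n^{1/4})$. By optional stopping,
\[
g(m)=\E_m\bigl(\tilde g(\hat Z^u(\sigma_\Lambda\wedge\zeta))\bigr).
\]
For a small constant $c'$, Chernoff's bound and Lemma~\ref{lem-layer} give
\[
\P_m(\zeta\leq\sigma_\Lambda)\leq\P_m(\zeta\leq c'n^{1/4})+\P_m(\sigma_\Lambda>c'n^{1/4})\leq Ce^{-cn^{1/20}}.
\]
So this event contributes only to the additive error, both in $g(m)$ and in $V_\Lambda(m)$.

On its complement, let $z=\hat Z^u(\sigma_\Lambda)\in B(m,n^{1/4})$. If $z\notin\cE$, then $\tilde g(z)=\ph(z)=0$. Otherwise $\delta(z)\geq\Lambda$, and by \eqref{basic}, \eqref{g-asym} and \eqref{holder},
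\[
\tilde g(z)=g(z)\bigl(1+O(n^{-1/2})\bigr)=a(u)\ph(z)\bigl(1+O(\Lambda^{-\kappa})\bigr).\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th2}.}
By \eqref{g-asym} there is $R\geq1$ such that $g\geq c\ph$ on $\{\delta\geq R\}$. Given $m$, take $z$ as in (A4). Then
\[
G_\cC(k,m)\geq G_\cC(k,z)\,G_\cC(z,m)/G_\cC(z,z)\geq c\,G_\cC(k,z).
\]
Moreover $A(z)\asymp A(m)$, and $\ph(z)\geq c\ph^*(m)$ by (F6). With Lemma~\ref{lem-osc}, this gives
\be\label{two-sided}
g(m)\asymp\ph^*(m).
\ee
By \eqref{phistar}, the additive error in Lemma~\ref{lem-V} is therefore $O(g(m)/|m|)$. Taking $\Lambda=|m|^{1/10}$ proves both assertions. \qed

\medskip
Note that (A4) was used only at the point $m$. So under (A1)--(A3), \eqref{eq-th2} holds along any subset of $\cE$ whose points satisfy the condition in (A4) with the same constants $c_R$.

\section{Proof of Theorem~\ref{th3}}

\begin{lemma}\label{lem-unique}{\bf Uniqueness of representing measures.}
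Under (A1)--(A3), a finite measure $\nu$ on $\hat\cE$ is determined by the integrals $\int K(k,\cdot)\,d\nu$, $k\in\cE$. In particular, the functions $K(\cdot,u)$, $u\in\oS$, are pairwise distinct.
\end{lemma}

\begin{proof}
It suffices to show that every continuous function $F$ on $\hat\cE$ is a bounded pointwise limit of finite linear combinations of the functions $K(k,\cdot)$. Let $g$ and $a$ correspond to $k=k_0$, and let $Y=\{m\in\cE:|m|\leq2T\}$ with $T>|k_0|$.

The matrix $(G_\cC(k,m))_{k,m\in Y}$ is invertible: it equals $(I-P_Y)^{-1}$, where $P_Y$ is the transition matrix of the killed walk observed at its visits to $Y$. So there is a unique function $F_T=\sum_{k\in Y}c_kK(k,\cdot)$ which agrees with $F$ on $Y$. It depends linearly on $F$, and $F_T=1$ if $F=1$. Clearly $F_T\to F$ on $\cE$ as $T\to\infty$.

The function $F_Tg=\sum_kc_kG_\cC(k,\cdot)/A$ is bounded, vanishes outside $\cE$, and is $\Pi$-harmonic on $\cE\setminus Y$. By Lemma~\ref{lem-max}, $F\geq0$ implies $F_T\geq0$ on $\cE$. The same then holds on $\oS$, since by Theorem~\ref{th1}, $F_T(m)\to F_T(u)$ when $m\to u$ and $\delta(m)\to\infty$. Consequently $|F_T|\leq\|F\|_\infty$ for every $F$.

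Let now $F\geq0$, $u\in\oS$, $0<b<F(u)a(u)$ and $\eta\in(0,1)$, and take $L$ from Lemma~\ref{lem-prop}. By \eqref{g-asym} and continuity, for $T$ large we have $F_Tg=Fg\geq b\ph$ on $X(T,L)$. Since $F_Tg/b\in\cS(T,2L)$, the lemma gives
\[
F_Tg\geq b\bigl(\ph-\eta(\ph+\omega_T)\bigr)\quad\text{on }U(T,1).
\]
Letting $m\to u$ with $\delta(m)\to\infty$, we get $F_T(u)a(u)\geq b(1-\eta)$. Hence $\liminf_TF_T(u)\geq F(u)$, and this is trivial if $F(u)=0$. For a general $F$, applying this to $\|F\|_\infty\pm F$ shows that $F_T(u)\to F(u)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th3}.}
By Theorems~\ref{th1} and~\ref{th2}, the functions $K(k,\cdot)$ are continuous on $\hat\cE$. By Lemma~\ref{lem-unique} they separate its points. So $\hat\cE$ is the Martin compactification.

We use the Riesz decomposition and the Poisson--Martin theorem in the following form (\cite{Dynkin}, \cite[Chapter~IV]{Woess}). Every non-negative superharmonic function $f$ of the killed walk equals $\int K(\cdot,x)\,\nu(dx)$ for a finite measure $\nu$ on the Martin compactification, with
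\[
\nu(\{m\})=G_\cC(k_0,m)\bigl(f(m)-\E_m(f(Z(1)),\ \tau>1)\bigr),\qquad m\in\cE .
\]
By Lemma~\ref{lem-unique}, $\nu$ is unique. This proves the last assertion of the theorem.

For $u\in\oS$, the function $K(\cdot,u)$ is superharmonic by Fatou's lemma, and its measure must be the Dirac mass at $u$. This measure does not charge $\cE$, so $K(\cdot,u)$ is harmonic. If $K(\cdot,u)$ is the sum of two non-negative harmonic functions, their measures add up to the Dirac mass at $u$. Both functions are then multiples of $K(\cdot,u)$, which is therefore minimal. \qed

\section{Proofs of Proposition~\ref{prop-A4}, Corollary~\ref{cor-edge} and Proposition~\ref{prop-sharp}}

\noindent{\bf Proof of Proposition~\ref{prop-A4}.}
In cases (i) and (ii) there is a finite set $\cE^0\subset\cE$ such that $\cE=\cE^0+(\overline\cC\cap\Z^d)$. In case (i), take $\cE^0=\{0\}$. In case (ii), use Dickson's lemma: the image of $\cE$ under $(\ell_1,\ldots,\ell_r)$, being a subset of $\N^r$, has finitely many minimal elements. Fix $z_0\in\cE$ with $\delta(z_0)\geq R$. For $m=k+b$ with $k\in\cE^0$ and $b\in\overline\cC\cap\Z^d$, take $z=z_0+b$. Then $\delta(z)\geq R$ by convexity, and translating paths gives $G_\cC(z,m)\geq G_\cC(z_0,k)>0$.

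In case (iii), irreducibility in $\Z^d$ and compactness give $c>0$ and a finite subset of the support of $\mu$ which contains, for each unit vector $\nu$, some $j$ with $j\cdot\nu\leq-c$. If $\delta(m)\geq R$, take $z=m$. Otherwise let $\nu$ be the inner normal at a point of $\partial\cC$ closest to $m$. As $|m|\to\infty$, the part of $\partial\cC$ at bounded distance from $m$ is within $o(1)$ of the tangent hyperplane. So for $|m|$ large, $\delta(m-ij)\geq ci/2$ for $1\leq i\leq I=\lceil2R/c\rceil$, and $z=m-Ij$ is suitable. The finitely many remaining points are covered by (A2). \qed

\medskip
\noindent{\bf Proof of Corollary~\ref{cor-edge}.}
We first show that for some $c_*>0$, locally uniformly in $x\in u^\perp$,
\be\label{blowup}
r^{-p}\ph(u+rx)\to c_*\Phi(x)\quad\text{as }r\to0 .
\ee
Use linear coordinates of $u^\perp$ in which $Q_u$ is the identity, and let $\cK_r=\cK\cap B(0,r)$. Near $0$, the function $f(x)=\ph(u+x)$ solves a divergence form equation in $\cK$ with matrix $I+O(|x|)$. Put $\lambda_r=\int_{\cK_r}f\Phi\big/\int_{\cK_r}\Phi^2$. By (F1) and (F6), $\lambda_r\asymp r^{-p}\sup_{\cK_{2r}}f$.

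Let $f_r$ be the harmonic function in $\cK_r$ with the boundary values of $f$. The Poincar\'e, energy and Caccioppoli inequalities give
\[
\|f-f_r\|_{L^2(\cK_r)}\leq Cr^2\|\nabla f\|_{L^2(\cK_r)}\leq Cr\lambda_r\|\Phi\|_{L^2(\cK_r)}.
\]
By separation of variables, $\int_{\cK_s}f_r\Phi\big/\int_{\cK_s}\Phi^2$ does not depend on $s\leq r$. Hence $|\lambda_s/\lambda_r-1|\leq Cr$ for $r/2\leq s\leq r$, and $\lambda_r$ tends to some $c_*\in(0,\infty)$. The functions $r^{-p}f(r\,\cdot)$ are therefore locally bounded and locally equi-H\"older up to $\partial\cK$. Any limit is non-negative and harmonic in $\cK$ and vanishes on $\partial\cK$. It is thus a multiple of $\Phi$, namely $c_*\Phi$. This proves \eqref{blowup}.

Now let $m=y+nb$, fix $\Lambda$, and put $v_\Lambda(y)=\E_y\bigl(\Phi(\hat Z^u(\sigma_\Lambda))\bigr)$, for the cone $\cC_u$. On any bounded set, $\cC-nb$ eventually coincides with $\cC_u$. Also $\mu_{u_m}\to\mu_u$, and $|m|^p\ph(nb+z)\to c_*\Phi(z)$ by \eqref{blowup}. Uniform integrability follows from \eqref{basic}, \eqref{phistar} and Lemma~\ref{lem-layer}. Hence $|m|^pV_\Lambda(m)\to c_*v_\Lambda(y)$.

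By Lemma~\ref{lem-V}, the upper and lower limits of $|m|^pg(m)$ are both of the form $c_*a(u)v_\Lambda(y)(1+O(\Lambda^{-\kappa}))$. They are finite and positive by \eqref{two-sided}. Letting $\Lambda\to\infty$, we see that $v(y)$ exists in $(0,\infty)$ and that
\be\label{edge}
|m|^pg(m)\to c_*a(u)v(y).
\ee
Since $N(m)-\alpha(u)\cdot m\to0$ by \eqref{basic}, the corollary follows with $c_u=c_*{\mathfrak c}(u)$. \qed

\medskip
\noindent{\bf Proof of Proposition~\ref{prop-sharp}.}
(i) Here $u=e_1$, $\Phi(x)=x_d^+$ and $p=1$. By \eqref{blowup} and \eqref{edge}, $J(y+ne_1)\to v(y)/y_d$. The last coordinate of $\hat Z^u$ is centered, so by Wald's identity $v_\Lambda(y)-y_d$ is the mean of its negative part at time $\sigma_\Lambda$. For $\Lambda>y_d$, this is at least the probability that the first jump lands in $\{x_d\leq-1\}$. So $v(y)>y_d$.

\smallskip
(ii) We take $\cC=\bigcup_{i\geq0}\cC_i$, where $\cC_i=\{a_ix_1<x_2<3a_ix_1\}$. Start with $a_0=r_0=1$ and $k=(1,2)$. At step $i\geq1$, choose a positive rational $a_i<a_{i-1}/6$ so small that the lattice points of $\cC_i$ are at distance more than $r_{i-1}$ from $\cC_0\cup\cdots\cup\cC_{i-1}$. This is possible because these points satisfy $x_1>1/(3a_i)$. Then choose a lattice point $m_i$ on the ray $x_2=2a_ix_1$, so far away that
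\[
\delta(m_i)\geq\varrho(|m_i|)|m_i|,\qquad|m_i|\geq a_i^{-3},\qquad r_i:=|j_i|\geq r_{i-1}^2,\quad\text{where }j_i=2m_i-k .
\]
Let $\mu(j)$ be proportional to $e^{-r_i^2}$ for $j=j_i$, and to $e^{-r_i^3}$ for the other $j$ with $r_{i-1}<|j|\leq r_i$. For $|j|\leq1$, choose positive weights which make the mean non-zero. Then $\mu$ has full support and $\mu(j)\leq Ce^{-|j|^2}$, so (A1) and (A2) hold.

Let $u=u_{m_i}$, let $Z^u$ be the walk with jump law $\mu_u$, and let $p_i=\mu_u(j_i)\geq ce^{-2r_i^2}$. By the H\'ajek--R\'enyi inequality, $Z^u$ started at $2m_i$ ever leaves $\cC_i$ with probability at most $C/(a_i^2|m_i|)\to0$. So for large $i$,
\[
e^{-\alpha(u)\cdot k}h_{\alpha(u)}(k)=\P_k(Z^u\text{ never leaves }\cC)\geq p_i/2 .
\]
On the other hand, every path from $k$ to $m_i$ in $\cE$ has a jump longer than $r_{i-1}$. With $W(x)=\sum_n(n+1)\P_0(Z^u(n)=x)$, this gives
\[
e^{\alpha(u)\cdot(m_i-k)}G_\cC(k,m_i)\leq\sum_{|j|>r_{i-1}}\mu_u(j)\,W(m_i-k-j).
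\]
By Chernoff's bound, $W(-m_i)\leq Ce^{-c|m_i|}$, and $W(x)\leq C(1+|x|)^2$ for all $x$. So the term $j=j_i$ is at most $Cp_ie^{-c|m_i|}$, and the other terms add up to at most $Ce^{-r_i^3/2}$. Hence $J(m_i)\leq C|m_i|^{1/2}e^{-c|m_i|}\to0$.

\smallskip
(iii) Take linear forms $\ell_1,\ell_2$ on $\R^3$ with $\ell_1(e_r)>1$ and $\ell_2(e_r)<-1$ for $r=1,2,3$, such that $(\ell_1,\ell_2)(\Z^3)$ is dense in $\R^2$. By Kronecker's theorem, density holds for a generic choice. Let $\cC=\{\ell_1>0,\ \ell_2>0\}$, and fix a unit vector $u'$ with $\ell_1(u')=0<\ell_2(u')$. By density, we can choose successively lattice points $m_1,j_1,m_2,j_2,\ldots$, with $|m_i|$ increasing to infinity, $|j_i|\geq i|m_i|$, $u_{j_i}\to u'$ and
\[
0<\ell_2(m_i)<1<\ell_2(j_i),\qquad0<\ell_1(m_{i+1})<-\ell_1(j_i)<\ell_1(m_i)/2<1/2 .
\]
Let $\mu$ satisfy (A1) and have support $\{\pm e_1,\pm e_2,\pm e_3,\pm j_1,\pm j_2,\ldots\}$. From any point of $\cE$, a jump $j_l$ with $l$ large, followed by steps $e_1$, leads far from $\partial\cC$. Points far from $\partial\cC$ communicate by nearest neighbor steps. Since the support is symmetric, (A2) holds.

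The only neighbors of $m_i$ in $\cE$ are the points $m_i+j_l$, $l\geq i$. So for fixed $k$ and large $i$, $K(k,m_i)$ is a convex combination of the numbers $K(k,m_i+j_l)$, $l\geq i$. As $i\to\infty$, these points tend to $u'$ uniformly in $l$. They satisfy the condition in (A4) uniformly, because they can be reached by steps $-e_1$. By the remark after the proof of Theorem~\ref{th2}, $K(\cdot,m_i)\to K(\cdot,u')$.

However, a subsequence of $(m_i)$ tends to a direction $u$ of the edge $\{\ell_1=\ell_2=0\}$. By Theorem~\ref{th1}, $K(\cdot,m)\to K(\cdot,u)$ when $m\to u$ and $\delta(m)\to\infty$. By Lemma~\ref{lem-unique}, $K(\cdot,u)\neq K(\cdot,u')$. So the Martin kernel has no limit at $u$. \qed

\end{document}
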